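# The Hurtubise–Jeffrey correspondence from the area theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtubise and Jeffrey identified the space of flat $SU(2)$-bundles with weighted frames on a punctured Riemann surface with a projective moduli space of framed parabolic sheaves. We give a direct proof, for every genus and every number of punctures. It uses neither the Narasimhan–Seshadri theorem, the Mehta–Seshadri theorem, nor any comparison of symplectic and algebraic quotients. The main step is an application of Green's formula, which shows that a framed sheaf determines both its weights and its flat connection.

## 1. Introduction

**Previous results.** Narasimhan and Seshadri [NS] identified flat unitary bundles on a closed Riemann surface with polystable bundles of degree zero. Mehta and Seshadri [MS] treated punctured surfaces with fixed conjugacy classes at the punctures.

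Hurtubise and Jeffrey [HJ] built, for $SU(2)$, a compact space $P$ and a projective variety $\mathcal P$ that account for all conjugacy classes at once. Their main theorem [HJ, Theorem 4.19] says that an explicit map $P\to\mathcal P$ is an isomorphism. This means a homeomorphism, as stated in the introduction of [HJS1]. The theory was extended to $SU(r)$ in [HJS1, HJS2]; see [BH, §2] for a summary. A variant with Grassmannian framings is derived from the Mehta–Seshadri theorem in [BBH].

The proof in [HJ] has four ingredients:

1. the theorems of [NS] and [MS], for every choice of weights;
2. Thaddeus's master space [Th], with a determination of its semistable locus;
3. the equivalence of symplectic and algebraic quotients;
4. an identification of a Kähler moment map on $\mathcal P$ with the holonomy map on $P$.

**What is new.** The proof below needs none of these ingredients and quotes no lemma from [HJ] or its sequels.

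- An area inequality compares flat bundles with *different* weights and gives injectivity in one step (Lemma 3).
- The only stability calculation is one inequality, (6), which involves no parabolic weights.
- Surjectivity follows from compactness and invariance of domain. No existence theorem for flat connections is needed, and the semistable locus is never classified.

I know of no earlier proof that avoids [MS]. Section 4 adds a short proof that the moduli space for the three-punctured sphere is $\mathbb P^3$.

**Borrowed ideas.** The overall plan is the continuity method of [NS]; see [Ni] for a recent account. Lemma 1 is a form of the classical subharmonicity argument. The area inequality is a vector-valued form of Gronwall's area theorem. Parameter-free stability for oriented pairs appears in the work of Okonek, Schmitt and Teleman [OST].

Some normalisations in the formulas of [HJ] need adjusting for the theorem to hold. Section 5 explains this and matches our definitions with theirs. It is not used in the proof.

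## 2. The two spaces and the map

Let $X$ be a compact connected Riemann surface of genus $g$ with distinct points $p_1,\dots,p_n$, and put $X^\circ=X\setminus\{p_1,\dots,p_n\}$. Fix coordinates $z_i$ centred at $p_i$, defined on neighbourhoods of pairwise disjoint closed discs $D_i=\{|z_i|\le1\}$. We drop the index $i$ when working at one point.

### The space $P$

Let $K=SU(2)$, viewed as the unit quaternions, and let $\mathbf i=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$. Collapsing each end of $K\times[0,1]$ to a point gives $S^4$. Define $\Phi:S^4\to K$ by $\Phi(u,\gamma)=u\,e^{\pi\gamma\mathbf i}u^{-1}$. As in [HJ, (2.34)], set
$$
P=\Big\{(A_j,B_j,W_i)\in K^{2g}\times(S^4)^n:\ \prod_j[A_j,B_j]\prod_i\Phi(W_i)=1\Big\}\Big/K. \tag{1}
$$
Here $W_i=(u_i,\gamma_i)$, and $K$ conjugates the $A_j,B_j$ and multiplies the $u_i$ on the left. Thus $P$ is a quotient of the compact set $\widehat P$ of tuples $(A_j,B_j,u_i,\gamma_i)$ satisfying the relation.

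A point $x\in\widehat P$ gives a flat $SU(2)$-bundle $\mathcal V$ of rank two on $X^\circ$. It also gives, near each $p_i$, a multivalued parallel special unitary frame $(e_1,e_2)$ with monodromy $e^{\pi\gamma_i\mathbf i}$. Branches of this frame and of powers of $z_i$ are fixed at $z_i=1$.

Two points of $\widehat P$ agree in $P$ exactly when they have the same $\gamma_i$ and some parallel special unitary isomorphism matches their frames wherever $0<\gamma_i<1$. The torus $U(1)^n$ acts by $(e_1,e_2)\mapsto(t_i^{-1}e_1,t_ie_2)$.

### The space $\mathcal P$

Put $S=\bigoplus_i\mathbb C_{p_i}$. A *framed parabolic sheaf* consists of

- a coherent sheaf $E$ of rank two on $X$;
- a map $\alpha=(\alpha_i):E\to S$ that is injective on the torsion subsheaf $T$;
- a trivialisation $\phi$ of $\det E$.

We regard $\phi$ as an alternating form $E\times E\to\mathcal O$ that identifies $\Lambda^2(E/T)$ with the ideal sheaf of the support of $T$.

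Fix a line bundle $L$ of degree $\ell\ge 2g+\max(n,1)$, with trivialised fibres at the $p_i$. Write $E_L=E\otimes L$, $N=2(\ell+1-g)$ and $H=\mathbb C^N$. Call $E$ *admissible* if $E_L$ is generated by its sections and $H^1(E_L)=0$. A choice of isomorphism $H\cong H^0(E_L)$ then turns $(\phi,\alpha)$ into a point
$$
\zeta=(\beta,\alpha_1,\dots,\alpha_n)\in\operatorname{Hom}\big(\Lambda^2H,H^0(L^2)\big)\oplus(H^*)^n .
$$

The $GL(H)$-orbit of $\zeta$ determines $(E,\alpha,\phi)$ up to isomorphism. Indeed, the kernel of $H\otimes\mathcal O\to E_L$ consists of the local sections killed by $\alpha$ and by every $\beta(h,\cdot)$, $h\in H$.

Let $Z$ be the Zariski closure of the set of these points. The moduli space is the projective variety
$$
\mathcal P=\operatorname{Proj}\mathbb C[Z]^{SL(H)},
$$
where $\beta$ has degree 2 and each $\alpha_i$ has degree 1. The torus $(\mathbb C^*)^n$ acts by scaling the $\alpha_i$.

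### The map

Let $V$ be an $SL_2$-bundle on $X$ with nonzero functionals $q_i:V_{p_i}\to\mathbb C$. Given pairs $(c_i,s_i)\neq(0,0)$, define
$$
E=\{(\sigma,\tau)\in V\oplus S:\ s_i\,q_i(\sigma)=c_i\,\tau_i\text{ for all }i\},\qquad \alpha(\sigma,\tau)=\tau, \tag{2}
$$
with $\phi$ pulled back from $V$.

If $c_i\ne0$, then near $p_i$ this is $V$ with $\alpha_i=(s_i/c_i)q_i$. If $c_i=0$, it is $\ker(q_i:V\to\mathbb C_{p_i})\oplus\mathbb C_{p_i}$, with $\alpha_i$ the projection. Every framed parabolic sheaf has the form (2): near a torsion point, take for $V$ a bundle containing $\ker\alpha_i$ with colength one.

For $x\in\widehat P$, extend $\mathcal V$ to an $SL_2$-bundle $V_x$ on $X$ whose sections near $p_i$ are
$$
\sigma=a(z)\,z^{-\gamma/2}e_1+b(z)\,z^{\gamma/2}e_2,\qquad a,b\text{ holomorphic}.
$$
Let $E_x$ be the sheaf (2) with
$$
q_i(\sigma)=a(0),\qquad c_i=\cos(\pi\gamma_i/2),\qquad s_i=\sin(\pi\gamma_i/2).
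$$
Then $\alpha_i=0$ exactly when $\gamma_i=0$, and $E_x$ has torsion at $p_i$ exactly when $\gamma_i=1$. In all cases
$$
\ker\alpha=\{\text{holomorphic sections of }\mathcal V\text{ of norm }O(|z_i|^{\gamma_i/2})\text{ at each }p_i\}. \tag{3}
$$
So the frame at $p_i$ plays no role when $\gamma_i\in\{0,1\}$, and the isomorphism class of $E_x$ depends only on the image of $x$ in $P$.

> **Theorem.** Let $g,n\ge0$. Every $E_x$ is admissible, and its point $\zeta_x\in Z$ is nonzero and has a closed $SL(H)$-orbit. The resulting map $\rho:P\to\mathcal P$ is a $U(1)^n$-equivariant homeomorphism.

### Standard facts used

Besides Riemann–Roch, Serre duality, invariance of domain and basic properties of varieties, we use the following.

**(F1) Invariants separate closed invariant sets** [MFK]. A nonzero point of $Z$ with closed $SL(H)$-orbit is semistable, so it has an image in $\mathcal P$. Two such points have the same image exactly when they lie in one $GL(H)$-orbit. A closed $GL(H)$-invariant set $Z'\subset Z$ defines the closed subvariety $\operatorname{Proj}\mathbb C[Z']^{SL(H)}$ of $\mathcal P$. A nonzero closed orbit maps into this subvariety exactly when it lies in $Z'$.

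**(F2) The Hilbert–Mumford criterion** [MFK, Ke]. The closed orbit in $\overline{SL(H)\zeta}$ contains $\lim_{t\to0}\lambda(t)\zeta$ for some one-parameter subgroup $\lambda$. If no nontrivial $\lambda$ has such a limit, then $\zeta$ is stable. If $Z$ is irreducible and has a stable point, then $\dim\mathcal P=\dim Z-N^2$.

**(F3) Cohomology in families** [GR]. In a flat holomorphic family of coherent sheaves on $X$, the vanishing of $H^1$ is an open condition. Where it holds, the spaces $H^0$ form a vector bundle, and generation by sections is an open condition.

**(F4)** The stack of $SL_2$-bundles on $X$ is irreducible of dimension $3g-3$ [So].

## 3. Proof of the theorem

We assume $n\ge1$ until the last paragraph of this section.

### Step 1. A degree inequality

For a rank one subsheaf $M\subset E$, put $M_0=M\cap\ker\alpha$. This is a line bundle. Let $\epsilon_i=1$ if $\alpha_i(M)\ne0$, and $\epsilon_i=0$ otherwise. Then $\deg M=\deg M_0+\sum\epsilon_i$.

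**Lemma 1.** *Every rank one subsheaf $M\subset E_x$ satisfies*
$$
\deg M+\deg M_0\le0. \tag{4}
$$
*If equality holds, then every $\gamma_i$ is $0$ or $1$, and $M$ generically spans a parallel line subbundle of $\mathcal V$.*

*Proof.* A local generator of $M_0$ at $p_i$ has norm comparable to $|z_i|^{\nu_i}$ for some real $\nu_i$. Let $\sigma$ be a nonzero meromorphic section of $M_0$. Away from its zeros, its poles and the $p_i$, we have in a parallel unitary frame
$$
\Delta\log|\sigma|=2\,|\sigma\wedge\partial_z\sigma|^2/|\sigma|^4\ge0 .
$$
Remove small discs around the excluded points and apply Green's formula. As the discs shrink, the integral of the left side tends to $-2\pi(\deg M_0+\sum\nu_i)$. Hence $\deg M_0+\sum\nu_i\le0$, with equality only if the line spanned by $\sigma$ is parallel.

By (3), $\nu_i\ge\gamma_i/2$. If $\epsilon_i=1$, then also $\nu_i\ge1-\gamma_i/2$. For $\gamma_i=1$ this is the same bound. For $\gamma_i<1$ it holds because $M_0=z_iM\subset z_iV_x$ near $p_i$.

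Thus $2\nu_i\ge\epsilon_i$, with strict inequality if $0<\gamma_i<1$. Therefore
$$
\deg M+\deg M_0=2\deg M_0+\sum\epsilon_i\le2\Big(\deg M_0+\sum\nu_i\Big)\le0,
$$
and the statement about equality follows. ∎

Inequality (4) implies admissibility. Suppose that $H^1(E_L(-y))\neq0$ for some $y\in X$. Serre duality gives a nonzero map $E\to\omega_X\otimes L^{-1}(y)$. Its kernel $M$ has degree at least $\ell+1-2g>n$, which contradicts (4). So $H^1(E_L(-y))=0$ for all $y$, and $E$ is admissible.

For an admissible sheaf of the form (2), the long exact sequence gives $H^1(V_L)=0$ and an exact sequence
$$
0\to H^0(E_L)\to H^0(V_L)\oplus\mathbb C^n\xrightarrow{\ (s_iq_i-c_i\tau_i)\ }\mathbb C^n\to0. \tag{5}
$$

### Step 2. The map is defined and continuous

**Lemma 2.** *The $SL(H)$-orbit of $\zeta_x$ is closed. If some $\gamma_i$ lies in $(0,1)$, then $\zeta_x$ is stable.*

*Proof.* Let $\lambda$ be a nontrivial one-parameter subgroup of $SL(H)$, acting by $t^k$ on $H_k$, where $H=\bigoplus H_k$. Suppose that $\lim_{t\to0}\lambda(t)\zeta_x$ exists. This means that
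$$
\alpha(H_k)=0\ \text{ for }k>0,\qquad \beta(H_k,H_{k'})=0\ \text{ for }k+k'>0 .
$$
Let $m>0$ be the largest weight, and take $0\neq h\in H_m$. Since $\alpha(h)=0$, the section $h$ is not torsion. So the kernel of $\phi(h,\cdot)$ is $M_L$ for a saturated rank one subsheaf $M\subset E_x$.

The displayed conditions give $H_{>-m}\subset H^0(M_L)$ and $H_{>0}\subset H^0(M_{0,L})$. Hence
$$
\begin{aligned}
0=\frac1m\sum_k k\dim H_k&\le\dim H_{>0}-\dim H_{\le-m}\\
&\le h^0(M_{0,L})+h^0(M_L)-N .
\end{aligned} \tag{6}
$$

If $H^1(M_{0,L})\ne0$, then $h^0(M_{0,L})\le g$ and $h^0(M_L)\le g+n$. The right side of (6) would then be negative. So $H^1(M_{0,L})=0$, and hence $H^1(M_L)=0$. By Riemann–Roch, the right side of (6) equals $\deg M+\deg M_0$.

By (4), equality holds throughout. Thus all weights lie in $\{m,0,-m\}$, and
$$
H_m=H^0(M_{0,L}),\qquad H_m\oplus H_0=H^0(M_L). \tag{7}
$$
Lemma 1 also shows that every $\gamma_i$ is $0$ or $1$. With (F2), this proves the second assertion.

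It remains to show that the limit lies in the orbit of $\zeta_x$. Since all $\gamma_i\in\{0,1\}$, we have $E_x=\ker\alpha\oplus T$ and $M=M_0\oplus T$. By (3), the parallel line spanned by $M$ and its orthogonal complement split $\ker\alpha$ as $M_0\oplus M_1$.

Let $\mu$ act on $H$ with weights $m,0,-m$ on the sections of $M_{0,L}$, $T_L$, $M_{1,L}$ respectively. Then $\mu$ fixes $\zeta_x$. By (7), $\lambda$ and $\mu$ define the same filtration $H_{\ge k}$, so $\lambda(t)\mu(t)^{-1}$ converges to some $u\in SL(H)$ as $t\to0$. Hence $\lim\lambda(t)\zeta_x=u\zeta_x$, and the orbit is closed by (F2). ∎

Since $\beta\ne0$, (F1) shows that $\rho$ is defined. It is equivariant, because rotating the frames replaces $q_i$ by $t_iq_i$, and $(\sigma,\tau)\mapsto(\sigma,t\tau)$ identifies $(E_x,t\alpha)$ with $(E_{tx},\alpha)$.

For continuity, note that the construction of $V_x$ makes sense for $A_j,B_j,u_i\in SL_2(\mathbb C)$ and $\gamma_i\in\mathbb C$ satisfying the relation in (1). Its transition functions, on a fixed cover of $X$, are holomorphic in these parameters. By (F3) and (5), the spaces $H^0(E_x\otimes L)$ have continuous local bases over $\widehat P$. So $\zeta_x$ can locally be chosen continuously in $x$, and $\rho$ is continuous.

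### Step 3. Injectivity

By Lemma 2 and (F1), $\rho(x)=\rho(x')$ implies $E_x\cong E_{x'}$. So it suffices to prove the following.

**Lemma 3.** *If $E_x\cong E_{x'}$ as framed parabolic sheaves, then $x=x'$ in $P$.*

*Proof.* The isomorphism restricts to a holomorphic section $f$ of the flat unitary bundle $\operatorname{Hom}(\mathcal V,\mathcal V')$, with $\det f=1$. In the given parallel frames near $D_i$, each matrix entry of $f$ is a series $\sum_\nu f_\nu z^\nu$, with $\nu$ running over a coset of $\mathbb Z$ in $\mathbb R$. Put
$$
Q_i=\sum_{\text{entries}}\ \sum_\nu\nu\,|f_\nu|^2 .
$$

Use the Hilbert–Schmidt norm. By Parseval's identity, the mean of $|f|^2$ on the circle $|z_i|=r$ is $\sum\sum|f_\nu|^2r^{2\nu}$. Its derivative at $r=1$ is $2Q_i$. Since $\Delta|f|^2=4|\partial_zf|^2$, Green's formula gives the area inequality
$$
\pi\sum_iQ_i=-\int_{X\setminus\bigcup D_i}|\partial_zf|^2\,dA\ \le\ 0. \tag{8}
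$$
The integrand is independent of the local coordinate and of the parallel unitary frames.

We claim that each $Q_i\ge0$. The isomorphism preserves torsion and the vanishing of $\alpha_i$, so there are two cases at $p_i$.

*Case 1: $\gamma=\gamma'\in\{0,1\}$.* The sheaf $\ker\alpha$ has local basis $z^{\gamma/2}e_1,\ z^{\gamma/2}e_2$, and similarly for $x'$. So the matrix of $f$ is holomorphic at $0$, and $Q_i\ge0$.

*Case 2: $\gamma,\gamma'\in(0,1)$.* Put
$$
w=\tan\frac{\pi\gamma}2,\qquad w'=\tan\frac{\pi\gamma'}2,\qquad\delta=\frac{\gamma'-\gamma}2,\qquad\kappa=\frac{\gamma'+\gamma}2 .
$$
Let $(a_{jk})$ be the holomorphic matrix of the isomorphism in the defining bases of $V_x$ and $V_{x'}$. Since it preserves $\alpha_i$ and $\phi$,
$$
a_{11}(0)=w/w',\qquad a_{12}(0)=0,\qquad a_{22}(0)=w'/w .
$$
In the parallel frames,
$$
f=\begin{pmatrix}z^{-\delta}a_{11}&z^{-\kappa}a_{12}\\ z^{\kappa}a_{21}&z^{\delta}a_{22}\end{pmatrix}. \tag{9}
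$$
We have $|\delta|<1$ and $0<\kappa<1$. So every term has a positive exponent, except possibly the two leading diagonal terms. Hence
$$
Q_i\ \ge\ \delta\Big(\frac{w'^2}{w^2}-\frac{w^2}{w'^2}\Big)\ \ge\ 0,
$$
because $\delta$ and $w'-w$ have the same sign. This proves the claim.

By (8), $\partial_zf$ vanishes outside the discs, and so on all of $X^\circ$ by the identity theorem. Thus $f$ is parallel, and the matrix (9) is constant. Since $a_{11}(0)\ne0$, this forces $\delta=0$. Letting $z\to0$ then shows that (9) is the identity matrix.

So $\gamma_i=\gamma_i'$ for all $i$, and $f(f^*f)^{-1/2}$ is a parallel special unitary isomorphism that matches the frames wherever $0<\gamma_i<1$. ∎

### Step 4. Surjectivity

Put $d=3g-3+2n$.

*The target.* Perturbing the $c_i$ in (2), and using (F3), shows that the points coming from locally free sheaves are dense in $Z$. Such a point is given by an $SL_2$-bundle in the open admissible locus, a basis of $H^0(E_L)$, and $n$ covectors on two-dimensional fibres. By (F4), $Z$ is irreducible of dimension at most $N^2+d$. In particular, $\mathcal P$ is irreducible.

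If $(g,n)=(0,1)$, the trivial bundle with $\alpha_1\neq0$ gives a dense $GL(H)$-orbit in $Z$. Then $\mathcal P$ is a point and $\rho$ is onto.

Otherwise the open set $P^\circ=\{0<\gamma_1<1\}\subset P$ is nonempty: use a noncentral commutator if $g\ge1$, or two mutually inverse noncentral monodromies if $n\ge2$. Lemma 2 and (F2) then give $\dim\mathcal P\le d$.

*The source.* Give $S^4$ the quaternionic charts $v=\sqrt\gamma\,u$ and $v=\sqrt{1-\gamma}\,u$. In these charts $\Phi$ equals $\exp(\pi v\mathbf i\bar v)$ and $-\exp(-\pi v\mathbf i\bar v)$ respectively, so it is smooth. Away from the poles, $\Phi$ is a submersion and $K$ acts freely. Applying this to $W_1$ in (1) shows that $P^\circ$ is a manifold of real dimension $6g+4n-6=2d$.

*Conclusion.* Let $Z'\subset Z$ be the closed invariant set where $\alpha_1=0$ or $\beta$ vanishes at $p_1$. Let $\mathcal P'\subset\mathcal P$ be the corresponding subvariety. We have $\zeta_x\in Z'$ exactly when $\gamma_1\in\{0,1\}$. By (F1), $\rho^{-1}(\mathcal P')=P\setminus P^\circ$, and in particular $\mathcal P'\neq\mathcal P$.

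Let $U$ be the smooth locus of $\mathcal P\setminus\mathcal P'$. It is a connected manifold, it is dense in $\mathcal P$, and its complement has complex dimension less than $d$.

A $2d$-manifold admits no continuous injection into a variety of complex dimension less than $d$. Therefore $\dim\mathcal P=d$, and the open subset $\rho^{-1}(U)$ of $P^\circ$ is nonempty.

By invariance of domain, $\rho(P)\cap U$ is open in $U$. It is also closed in $U$, since $P$ is compact. So $\rho(P)$ contains $U$, and hence its closure $\mathcal P$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. This proves the theorem for $n\ge1$.

For $n=0$, add one marked point. The original $P$ is the locus $\gamma_1=0$ in the new one. The original $Z$ is the locus $\alpha_1=0$ in the new one, by the density of locally free sheaves. By (F1), the homeomorphism for $n=1$ restricts to the required one. ∎

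## 4. The three-punctured sphere

The theorem also removes the case analysis from [HJ, Theorem 4.30].

**Corollary.** *If $g=0$ and $n=3$, then $\mathcal P\cong\mathbb P^3$ as a variety, with a linear torus action.*

*Proof.* Choose a general functional $\xi$ on $H^0(L^2)$. For each of the four even subsets $I\subset\{1,2,3\}$, put
$$
\theta_I=(\xi\circ\beta)^{\wedge(N-|I|)/2}\wedge\bigwedge_{i\in I}\alpha_i\ \in\ \Lambda^NH^*=\mathbb C .
$$
These are invariants of degree $N$ and eigenvectors for the torus.

We first find the torus-fixed points of $P$. Suppose that $0<\gamma_i<1$ and the $i$th circle fixes the point. Then a noncentral element of $K$ fixes the other two $W_j$, so they are poles. Relation (1) makes $\Phi(W_i)$ central, a contradiction. Hence there are four fixed points, with sheaves
$$
\mathcal O(-|I|/2)^{\oplus2}\oplus\bigoplus_{i\in I}\mathbb C_{p_i}.
$$

At the point indexed by $I$, the value of $\theta_I$ is a nonzero multiple of the determinant of the form $(a,b)\mapsto\xi(r_Iab)$ on $H^0(\mathcal O(\ell-|I|/2))$. Here $r_I$ is a section with divisor $\sum_{i\in I}p_i$. This determinant is nonzero when $\xi$ is a sum of evaluations at $\ell+1-|I|/2$ general points, and hence for general $\xi$.

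By the theorem, the common zero locus of the $\theta_I$ in $\mathcal P$ contains no fixed point. It is projective and torus-invariant, so it is empty by Borel's fixed point theorem. Thus $\theta:\mathcal P\to\mathbb P^3$ is a finite morphism.

On the dense set where $E=\mathcal O^{\oplus2}$, each $\theta_{ij}$ is an $SL_2$-invariant bilinear form in $\alpha_i,\alpha_j$. So, up to nonzero constants,
$$
\theta=[\,1:\alpha_1\wedge\alpha_2:\alpha_1\wedge\alpha_3:\alpha_2\wedge\alpha_3\,].
$$
These functions take arbitrary values and separate general $SL_2$-orbits of triples. Hence $\theta$ is finite and birational onto a normal variety, so it is an isomorphism. ∎

The variety that [HJ, §4.4] attaches to a pants decomposition is a torus quotient of a product of these spaces, and is therefore toric.

## 5. Comparison with the conventions of [HJ]

**Semistability.** In [HJ], a framed parabolic sheaf is semistable if there is $\gamma\in[0,1]^n$ such that every rank one subsheaf satisfies
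$$
2\deg M\le\sum_i(2\epsilon_i-1)\gamma_i. \tag{10}
$$
Here one requires $\gamma_i=0$ where $\alpha_i=0$, and $\gamma_i=1$ where there is torsion.

Adding (10) for $M$ and for $M_0$ gives (4). So such a sheaf is admissible, and the proof of Lemma 2 applies as far as (7). Since $\beta(h,H_{-m})\ne0$ there, no limit $\lim\lambda(t)\zeta$ is zero. Thus every semistable sheaf defines a point of $\mathcal P$.

Conversely, the bounds on $\nu_i$ in Lemma 1 show that $E_x$ satisfies (10) for its own weights. By the theorem, every point of $\mathcal P$ is represented by a semistable sheaf.

**Coordinates.** We take the quotient of the tuples $(\beta,\alpha_i)$ directly, as in the description in [BH, §2.1]. In [HJ] they are first mapped to a product of $n$ projective spaces, polarised by $\mathcal O(1,\dots,1)$, using
$$
[\,\beta^{\otimes p}:\beta^{\otimes(p-1)}\otimes\alpha_i^{\otimes2}\,],\qquad i=1,\dots,n.
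$$
The polarisation for parabolic weights $\gamma$ has multidegree $(N-\sum\gamma_i;\,2\gamma_1,\dots,2\gamma_n)$, so the exponent should be normalised by $np=N$. We may choose $\ell$ so that $n$ divides $N$.

Forms of multidegree $(k,\dots,k)$ then pull back to exactly those functions on $Z$ that have degree $2kN$ and are even and of degree at most $2k$ in each $\alpha_i$. For invariants, the last bound is automatic. By the first fundamental theorem for $SL(H)$, an invariant of degree $2kN$ is a combination of contractions with $2k$ volume elements, and each volume element absorbs $\alpha_i$ at most once.

At a sheaf with torsion at $p_i$, each volume element in a nonzero contraction must absorb $\alpha_i$, because $\beta$ and the other $\alpha_j$ kill the torsion section. So replacing the $i$th coordinate $\beta^{\otimes p}$ by zero there, as [HJ] does, has no effect on the quotient.

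These coordinates therefore give $\mathcal P$, except that the squares forget the signs of the $\alpha_i$. Taken literally, they give $\mathcal P/\{\pm1\}^n$. The moduli problem of [HJ] and its computation of $\mathbb P^3$ both keep the signs, and so do we. By equivariance, our theorem also identifies the squared version with $P/\{\pm1\}^n$.

**The size of the framing.** The framing in [HJ, §4.2] is written $(\sin(\pi\gamma/2),0)$. Ours is this formula read in the degenerating presentation [HJ, (4.4)] with parameter $t=\cos(\pi\gamma/2)$, which gives $\alpha_i=\tan(\pi\gamma_i/2)\,q_i$.

An unbounded factor is necessary. Take $X=\mathbb P^1$ with marked points $0,\infty$ and coordinates $2z,\ 2/z$. For $\gamma_1=\gamma_2=\gamma\in(0,1)$, the bundle $V_x$ is trivial and $|q_1\wedge q_2|=2^\gamma$. With the sine alone, $\alpha_1\wedge\alpha_2$ would stay bounded, whereas this invariant takes every complex value on $\mathcal P$.

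The proof uses only that $\gamma\mapsto\tan(\pi\gamma/2)$ is an increasing homeomorphism $[0,1]\to[0,\infty]$. The theorem therefore holds for every weight function with that property.
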